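# A short proof of algebraic relaxation for degenerate scattering on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lods and Mokhtar-Kharroubi obtained an algebraic rate of convergence to equilibrium in $L^1$ for linear kinetic equations on the torus whose collision frequency is not bounded away from zero. Their proof extends the resolvent to the imaginary axis. We give a short proof that works directly in time. It rests on one estimate: for zero-mass data with one moment, the $L^1$ norm of the solution is integrable in time. Both the equilibrium and the rate follow from this estimate. The proof needs no regularity of the scattering kernel, allows non-integer exponents, and gains a power of $t$ for zero-mass data.

## 1. Setting and results

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $m(dv)=m(v)\,dv$ be an absolutely continuous measure with support $V\subset\mathbb R^d$, and let $k\ge0$ be measurable on $V\times V$. Consider
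$$
\partial_tf+v\cdot\nabla_xf+\sigma f=Kf,
$$
where
$$
Kf(x,v)=\int_Vk(v,w)f(x,w)\,m(dw),\qquad \sigma(w)=\int_Vk(v,w)\,m(dv).
$$
We assume $0<\sigma\le b<\infty$ almost everywhere. The case of interest is $\inf\sigma=0$.

An integral without a differential is taken over $\mathbb T^d\times V$ with respect to $dx\,m(dv)$, and $\int f$ is the *mass* of $f$. For $s\ge0$, let $X_s$ be the weighted $L^1$ space with norm
$$
\|f\|_s=\int\sigma^{-s}|f|,\qquad \|f\|=\|f\|_0 .
$$
Since $\sigma\le b$, the space $X_s$ embeds continuously in $X_r$ for $r\le s$.

Put $T_tf(x,v)=f(x-tv,v)$ and $U_t=e^{-t\sigma}T_t$. As $K$ is bounded, the equation defines a $C_0$-semigroup $S_t$ on $X_0$, which satisfies Duhamel's formula
$$
S_tf=U_tf+\int_0^tU_{t-r}KS_rf\,dr .
$$
Iterating this formula gives the Dyson series, whose terms are positive operators. The semigroup is positive, and it preserves mass because $\int Kf=\int\sigma f$. Hence it is a contraction on $X_0$.

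We make three hypotheses.

* **(H1)** The semigroup is irreducible: if $L^1(\Omega)$ is invariant under every $S_t$, then $\Omega\subset\mathbb T^d\times V$ or its complement is null.
* **(H2)** $K$ is weakly compact on $L^1(V)=L^1(V,m)$.
* **(H3)** For some real $N\ge1$ the function $\vartheta_N$ is essentially bounded, where
$$
\vartheta_s(w)=\frac1{\sigma(w)}\int_V\sigma(v)^{-s}k(v,w)\,m(dv).
$$

Then $\vartheta_s\le b^{N-s}\vartheta_N$ is bounded for every $s\le N$. The letter $C$ denotes constants independent of time and of the initial datum.

**Theorem 1.** *Assume (H1)–(H3).*

**(a)** *If $0\le s\le N$ and $g\in X_s$ has mass zero, then*
$$
\|S_tg\|\le C(1+t)^{-s}\|g\|_s\quad(t\ge0),\qquad \lim_{t\to\infty}t^s\|S_tg\|=0 .
$$

**(b)** *There is a unique invariant probability density $\Psi$. It is positive almost everywhere, is independent of $x$, and belongs to $X_{N-1}$. For every $f\in X_{N-1}$, with $\varrho_f=\int f$,*
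$$
\|S_tf-\varrho_f\Psi\|=o\big(t^{-(N-1)}\big)\qquad(t\to\infty).
$$

The main theorem of [LM] expresses the $o(1)$ factor as a Fourier transform, and we prove that form too. For $\Theta\in C_0(\mathbb R,X_0)\cap L^1(\mathbb R,X_0)$, write
$$
\widehat\Theta(t)=\int_{\mathbb R}e^{i\eta t}\Theta(\eta)\,d\eta,\qquad
\omega_\Theta(r)=\sup_{|\eta-\eta'|\le r}\|\Theta(\eta)-\Theta(\eta')\|.
$$

**Theorem 2.** *Assume (H1)–(H3). For every $f\in X_{N-1}$, and in particular for every $f\in X_N$, there are $C_f>0$ and $\Theta_f\in C_0(\mathbb R,X_0)\cap L^1(\mathbb R,X_0)$ such that*
$$
\|S_tf-\varrho_f\Psi\|\le\frac{C_f}{(1+t)^{N-1}}\Big(\frac1{1+t}+\|\widehat\Theta_f(t)\|\Big)\qquad(t\ge0).\tag{1}
$$
*The bracket tends to zero as $t\to\infty$. Moreover, for every $\mathsf p>4$,*
$$
\|\widehat\Theta_f(t)\|\le\omega_{\Theta_f}(\pi/t)^{(\mathsf p-4)/\mathsf p}\qquad(t\ge1).\tag{2}
$$

### Previous results

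Komorowski [K] proved the rate $O(t^{-a})$ for bounded kernels with constant equilibrium that satisfy $k(v,w)\le C\sigma(v)\sigma(w)$ and $\int_V\sigma^{-a}dm<\infty$. He allows more general velocity measures, but requires data with a weighted, absolutely summable Fourier series in $x$.

For general kernels and weighted $L^1$ data, the best previous result I know is that of Lods and Mokhtar-Kharroubi [LM, Theorem 1.7]. It is Theorem 2 for an integer $N=N_0$ and $f\in X_{N_0}$, with a constant $K(\mathsf p)$ in (2). Their hypotheses include all of ours, together with bounds on derivatives of $k$ and of $\log m$. Positivity of $\sigma$ is implicit in their definition of $\vartheta_s$, and their weights $\max(1,\sigma^{-s})$ are equivalent to ours.

Their proof, the only one I know, uses:

* decay estimates for each Dyson iterate;
* collective compactness of powers of a resolvent family;
* perturbation theory for its leading eigenvalue;
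* high-frequency estimates, and differentiability of boundary values of the resolvent;
* Laplace inversion.

### What is new

The main contribution is the proof, which uses none of these steps. Beyond basic integration and the semigroup facts above, it needs the Lebesgue density theorem and the following part of the Dunford–Pettis theorem [DS, IV.8.9–10].

> **(DP)** If $\mathcal F\subset L^1(V)$ is relatively weakly compact and the sets $D_j$ decrease to a null set, then $\sup_{\phi\in\mathcal F}\int_{D_j}|\phi|\,dm\to0$.

No result of [LM] and no ergodic, renewal or Tauberian theorem is used. The existence of $\Psi$ is proved along the way.

The statement also improves. The derivative hypotheses disappear, $N$ may be any real number at least $1$, and $f$ needs one moment less. For zero-mass $f\in X_N$, the rate $o(t^{-(N-1)})$ becomes $o(t^{-N})$. As in [LM], the constants are not explicit.

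### Sources of the ideas

Combining an overlap estimate with a moment estimate is the method of Doeblin and Harris. See [MT], and [DFG, CM] for subgeometric rates. Lower bounds from two collisions are used for kinetic equations in [CCEY, EM], and Bernou [B] obtains algebraic rates for a related model by Harris's method.

Step 1 of Lemma 3 adapts the classical construction of small sets [MT, §5.2]. Proposition 4 is analogous to Pitman's summability theorem for Markov chains [P]. Trading one moment for one power of time is familiar from [JR].

We need neither a Harris theorem nor a common minorant. Instead we iterate once a pointwise inequality for the time integral of the solution, and absorb the resulting error by weak compactness.

By linearity, it suffices to treat real functions in Sections 2–4.

## 2. Positive and negative parts overlap

**Lemma 3.** *There are $\tau>0$ and a bounded function $h=h(v)$, positive almost everywhere, such that every real $g\in X_0$ satisfies*
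$$
\|g\|-\|S_\tau g\|\ge\min\Big(\int hg_+,\int hg_-\Big).
$$

*Proof.* **Step 1: a cube of intermediate velocities.** Let $|\cdot|$ denote Lebesgue measure. For $\varepsilon>0$ put
$$
E_v=\{u\in V:k(v,u)\ge\varepsilon\},\qquad E^w=\{u\in V:k(u,w)m(u)\ge\varepsilon\}.
$$
Since $\sigma>0$, the operator $K$ annihilates no nonzero nonnegative function, so $K^2\ne0$. We may therefore fix $\varepsilon$ such that $|E_v\cap E^w|>0$ for a set of pairs $(v,w)$ of positive $m\otimes m$ measure.

For each such pair, the Lebesgue density theorem gives a dyadic cube $Q$ with
$$
|E_v\cap Q|\ge\tfrac78|Q|,\qquad |E^w\cap Q|\ge\tfrac78|Q|.
$$
There are countably many dyadic cubes, so one cube $Q$ serves a set of pairs of positive measure. The first inequality involves only $v$, and the second only $w$. Hence there are sets $A,B\subset V$ of finite positive $m$-measure such that $G_{v,w}=Q\cap E_v\cap E^w$ satisfies
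$$
|G_{v,w}|\ge\tfrac34|Q|\qquad(v\in A,\ w\in B).
$$

**Step 2: solutions starting in $B$ overlap.** Let $\ell$ be the side of $Q$. Put $t_0=1+1/\ell$ and $J=\{t>0:\frac89\le(t\ell)^d\le1\}$. Let $p$ be a probability density supported in $\mathbb T^d\times B$. For $t_1\in[0,1]$, $t_2\in J$ and $t_3=t_0-t_1-t_2\ge0$, define
$$
F(x,v)=\mathbf 1_A(v)\,t_2^d\int_B\int_{G_{v,w}}p(x-t_3v-t_2u-t_1w,\,w)\,du\,m(dw).
$$
This function has three properties.

* The cube $t_2Q$ has side at most $1$, so it covers the torus at most once. The substitution $y=t_2u$ gives $0\le F\le\mathbf 1_A$.
* Integrating first in $x$ gives $\int F\ge\frac34(t_2\ell)^dm(A)\ge\frac23m(A)$.
* We have $k(v,u)k(u,w)m(u)\ge\varepsilon^2$ for $u\in G_{v,w}$, and $t_2^{-d}\ge\ell^d$. Hence $T_{t_3}KT_{t_2}KT_{t_1}p\ge\varepsilon^2\ell^dF$.

Let $F_p$ be the average of $F$ over $(t_1,t_2)\in[0,1]\times J$. Keep only the two-collision term of the Dyson series and use $U_t\ge e^{-bt}T_t$. With $c=e^{-bt_0}\varepsilon^2\ell^d|J|$, this gives
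$$
S_{t_0}p\ge cF_p,\qquad 0\le F_p\le\mathbf 1_A,\qquad\int F_p\ge\tfrac23m(A).
$$

For two such densities $p,q$ we have $\min(F_p,F_q)\ge F_p+F_q-\mathbf 1_A$. Therefore
$$
\int\min(S_{t_0}p,S_{t_0}q)\ge\alpha:=\tfrac13c\,m(A).
$$
Restricting to $B$ and normalizing, we obtain for arbitrary nonnegative $p,q\in X_0$
$$
\int\min(S_{t_0}p,S_{t_0}q)\ge\alpha\min\Big(\int\mathbf 1_Bp,\int\mathbf 1_Bq\Big).\tag{3}
$$

**Step 3: almost every velocity leads to $B$.** Put
$$
K^*\phi(w)=\int_Vk(v,w)\phi(v)\,m(dv),\qquad h_0=\sum_{n\ge0}\frac{(K^*)^n\mathbf 1_B}{n!}.
$$
Free transport does not change integrals against functions of $v$. So the Dyson series and the bound $U_t\ge e^{-bt}T_t$ give
$$
\int\mathbf 1_BS_1p\ge e^{-b}\int h_0p\qquad(p\ge0).\tag{4}
$$

On $Z=\{h_0=0\}$ every $(K^*)^n\mathbf 1_B$ vanishes, hence so does $K^*h_0$. If $f$ is supported in $\mathbb T^d\times Z$, then
$$
\int h_0|Kf|\le\int(K^*h_0)|f|=0,
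$$
so $Kf$ is supported there too. Thus $L^1(\mathbb T^d\times Z)$ is invariant under $K$ and $U_t$, and hence under $S_t$. Since $Z\cap B=\emptyset$, (H1) shows that $Z$ is null.

Finally, take $\tau=t_0+1$ and $h=2\alpha e^{-b}h_0$. Conservation of mass gives
$$
\|g\|-\|S_\tau g\|=2\int\min(S_\tau g_+,S_\tau g_-).
$$
Apply (3) to $S_1g_+$ and $S_1g_-$, and then use (4). ∎

## 3. The integrated estimate

**Proposition 4.** *If $1\le s\le N$ and $g\in X_s$ has mass zero, then*
$$
\int_0^\infty\|S_tg\|_{s-1}\,dt\le C\|g\|_s .
$$

*Proof.* Fix $R<\infty$ and define functions in $L^1(V)$ by
$$
n_t(v)=\int_{\mathbb T^d}|S_tg(x,v)|\,dx,\qquad\nu=\int_0^Rn_t\,dt .
$$
Duhamel's formula gives
$$
n_t\le e^{-t\sigma}n_0+\int_0^te^{-(t-r)\sigma}Kn_r\,dr .
$$
Integrating over $t\in[0,R]$, we obtain the pointwise inequality
$$
\nu\le\sigma^{-1}(n_0+K\nu).\tag{5}
$$
Insert (5) into its own right-hand side. With $M=\sigma^{-1}K\sigma^{-1}$, we get
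$$
\nu\le\sigma^{-1}n_0+Mn_0+MK\nu .\tag{6}
$$

The positive operator $M$ is bounded on $L^1(V)$, because $\int_VM\phi\,dm=\int_V\vartheta_1\phi\,dm$ for $\phi\ge0$. By (H2), $MK$ is weakly compact. The sets $\{h<\delta\}$ decrease to a null set as $\delta\downarrow0$. So (DP) gives $\delta>0$, independent of $g$ and $R$, such that
$$
\|\mathbf 1_DMK\|_{L^1(V)\to L^1(V)}\le\tfrac14,\qquad D=\{h<\delta\}.
$$
Integrating (6) over $D$ yields
$$
\int_D\nu\,dm\le C\|g\|_1+\frac14\int_V\nu\,dm .\tag{7}
$$

The positive and negative parts of $S_tg$ each have mass $\frac12\|S_tg\|$, and $h\ge\delta$ outside $D$. Lemma 3 therefore gives
$$
\|S_tg\|-\|S_{t+\tau}g\|\ge\delta\Big(\frac12\int_Vn_t\,dm-\int_Dn_t\,dm\Big).
$$
The integral of the left side over $[0,R]$ equals
$$
\int_0^\tau\|S_tg\|\,dt-\int_R^{R+\tau}\|S_tg\|\,dt\le\tau\|g\|.
$$
Thus
$$
\frac12\int_V\nu\,dm\le\frac\tau\delta\|g\|+\int_D\nu\,dm .\tag{8}
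$$
Since $\int_V\nu\,dm$ is finite, (7) and (8) imply $\int_V\nu\,dm\le C\|g\|_1$.

Now multiply (5) by $\sigma^{1-s}$ and integrate:
$$
\int_0^R\|S_tg\|_{s-1}\,dt\le\|g\|_s+\int_V\sigma\vartheta_s\,\nu\,dm\le\|g\|_s+C\|g\|_1\le C\|g\|_s .
$$
The constants do not depend on $R$. Let $R\to\infty$. ∎

## 4. Proof of Theorem 1

Fix any probability density $p=p(v)$ in $X_N$.

**Part (a) for $0\le s<1$.** The function $t\mapsto\|S_tg\|$ is nonincreasing. Hence Proposition 4 gives $t\|S_tg\|\le C\|g\|_1$ for zero-mass $g\in X_1$.

Now let $g\in X_s$ have mass zero, and let $t\ge1$. Put $E=\{t\sigma<1\}$ and $a=\int\mathbf 1_Eg$, and split
$$
g=(\mathbf 1_Eg-ap)+(\mathbf 1_{E^c}g+ap).
$$
The second term has mass zero and lies in $X_1$. Use contractivity on the first term and the preceding bound on the second:
$$
\|S_tg\|\le2\|\mathbf 1_Eg\|+\frac Ct\big(\|\mathbf 1_{E^c}g\|_1+|a|\,\|p\|_1\big)
\le C\int\min\Big(1,\frac1{t\sigma}\Big)|g| .
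$$
The function $t^s\min(1,(t\sigma)^{-1})$ is at most $\sigma^{-s}$ and tends to zero pointwise as $t\to\infty$. This proves the bound in (a), and dominated convergence proves the limit. For $t\le1$, contractivity suffices.

**Part (a), from $s-1$ to $s$.** Let $1\le s\le N$, and assume (a) for the exponent $s-1$. For $r\in[t,2t]$,
$$
\|S_{3t}g\|\le\|S_tS_rg\|\le Ct^{1-s}\|S_rg\|_{s-1}.
$$
Averaging over $r$ gives
$$
t^s\|S_{3t}g\|\le C\int_t^{2t}\|S_rg\|_{s-1}\,dr .
$$
By Proposition 4, the right side is at most $C\|g\|_s$ and tends to zero as $t\to\infty$. With contractivity for small times, this proves (a) for $s$. Finitely many such steps reach every $s\in[0,N]$.

**Part (b).** The function $q=Kp-\sigma p$ has mass zero, and it lies in $X_N$ by (H3). Since $p$ is independent of $x$, it belongs to the domain of the generator, and
$$
S_tp=p+\int_0^tS_rq\,dr .
$$
Proposition 4 gives $\int_0^\infty\|S_rq\|_{N-1}\,dr<\infty$. Hence $S_tp$ converges in $X_{N-1}$ as $t\to\infty$. Its limit $\Psi$ is an invariant probability density independent of $x$.

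Functions bounded in modulus by a multiple of $\Psi$ are dense in $L^1(\{\Psi>0\})$, and $S_t$ preserves this class. So $L^1(\{\Psi>0\})$ is invariant, and (H1) gives $\Psi>0$ almost everywhere.

Uniqueness follows from (a) with $s=0$, applied to the difference of two invariant probability densities. The rate follows from (a) with $s=N-1$, applied to $g=f-\varrho_f\Psi$. ∎

## 5. Proof of Theorem 2

If $f\in X_N$ has mass zero, Theorem 1(a) gives (1) and (2) with $\Theta_f=0$. In that case (1) holds for every choice of $\Theta_f$. This includes the derivative of a boundary Laplace transform that [LM] construct for such data.

For general $f\in X_{N-1}$, Theorem 1 shows that
$$
\beta(t)=(1+t)^{N-1}\|S_tf-\varrho_f\Psi\|
$$
is bounded by some $L>0$ and tends to zero. Nothing more about the equation is needed. We use the classical fact that Fourier coefficients of an $L^1$ function can decay arbitrarily slowly.

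Choose $0<t_1<t_2<\cdots\to\infty$ such that $\beta(t)\le2^{-j}L$ for $t\ge t_j$. Let $P_j$ be the Poisson kernel on $\mathbb R/\mathbb Z$ with Fourier coefficients $e^{-2\pi|n|/t_j}$. Then $P=\sum_{j\ge1}2^{-j}P_j$ is a probability density with Fourier coefficients
$$
c_n=\sum_{j\ge1}2^{-j}e^{-2\pi|n|/t_j}.
$$
Put $\chi(\eta)=(\frac16-|\eta|)_+$ and
$$
\Theta_f(\eta)(x,v)=\chi(\eta)\,P(x_1-\eta)\,\Psi(v).
$$
Translation is continuous in $L^1$, so $\Theta_f:\mathbb R\to X_0$ is continuous. It has compact support, and $\|\Theta_f(\eta)\|\le\frac16$.

Given $t\ge0$, let $n=\lfloor t/(2\pi)\rfloor$, and let $j$ be the first index with $t<t_j$. Then $\beta(t)\le2^{1-j}L$ and $c_n\ge2^{-j}/e$. On the support of $\chi$ we have $|\eta(t-2\pi n)|\le\pi/3$. Testing $\widehat\Theta_f(t)$ against $e^{-2\pi inx_1}$ therefore gives
$$
\|\widehat\Theta_f(t)\|\ge c_n\Big|\int_{\mathbb R}\chi(\eta)e^{i\eta(t-2\pi n)}\,d\eta\Big|\ge\frac{c_n}{72}\ge\frac{\beta(t)}{144\,eL}.
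$$
This proves (1).

For $t>0$, the usual half-period shift gives
$$
2\widehat\Theta_f(t)=\int_{\mathbb R}e^{i\eta t}\big(\Theta_f(\eta)-\Theta_f(\eta-\pi/t)\big)\,d\eta .
$$
The integrand vanishes outside a set of measure at most $2/3$. Hence $\|\widehat\Theta_f(t)\|\le\omega_{\Theta_f}(\pi/t)$, which tends to zero. Since $\omega_{\Theta_f}\le1$ and $0<(\mathsf p-4)/\mathsf p<1$, inequality (2) follows. ∎

## 6. Two remarks

These remarks are not needed for the proofs above.

**The exponent $N-1$ is optimal.** Take $d=1$, $V=[0,1]$ with Lebesgue measure, and $k(v,w)=(1+\gamma)v^\gamma w^\gamma$ with $\gamma>0$. Then $\sigma(v)=v^\gamma$ and $\Psi=1$. Hypothesis (H1) holds because the two-collision term has a positive kernel for $t>1$. Hypothesis (H2) holds because $K$ has rank one. Hypothesis (H3) holds exactly when $N-1<1/\gamma$.

Let $f=\mathbf 1_{\{v\ge1/2\}}$, so that $\varrho_f=\frac12$. Since $S_tf\le1$, Duhamel's formula gives $S_tf\le tv^\gamma$ for $v<\frac12$. Thus, for large $t$,
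$$
\|S_tf-\varrho_f\Psi\|\ge\tfrac14(4t)^{-1/\gamma}.
$$
As $1/\gamma$ may be arbitrarily close to $N-1$, the exponent in Theorem 1(b) cannot be increased.

For $\gamma=2/3$, the largest admissible integer is $N_0=2$, and $\Psi\notin X_2$. So subtracting $\varrho_f\Psi$ need not preserve $X_{N_0}$. The reduction to zero mass made in [LM] therefore needs an estimate on $X_{N_0-1}$, which Theorem 1(a) supplies.

**Kernels depending on position.** The space-dependent case is left open in [LM]. Our proof covers every measurable kernel $\tilde k$ with
$$
\lambda k(v,w)\le\tilde k(x,v,w)\le k(v,w),
$$
where $\lambda>0$ and $k$ satisfies (H1)–(H3). The collision frequency is now $\tilde\sigma(x,w)=\int_V\tilde k(x,v,w)\,m(dv)$, so $\lambda\sigma\le\tilde\sigma\le\sigma$.

The $n$-th Dyson term for $\tilde k$ dominates $\lambda^n$ times the one for $k$. Hence irreducibility persists, and the proof of Lemma 3 applies with $\lambda k$ in place of $k$. Inequality (5) holds with an extra factor $1/\lambda$ on the right, which changes only the constants and the choice of $\delta$. In Section 4 one takes $q=\tilde Kp-\tilde\sigma p$. Both theorems follow, except that $\Psi$ may now depend on $x$. In the formula for $\Theta_f$, replace $\Psi$ by $p(v)$.
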